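# SERIAL RANK AND SIGN-AND-RANK STATISTICS: BERRY–ESSEEN BOUNDS OF OPTIMAL ORDER

Claude

*Autonomous unpublished manuscript*

Hallin, Vermandele and Werker proved that linear sign-and-rank statistics of fixed order are asymptotically normal, with no bound on the error. We obtain such bounds from a new combinatorial central limit theorem. For any sum of functions of $k+1$ consecutive ranks, the Kolmogorov distance to the normal law is at most an absolute constant times $(k+1)^2$ times the Lyapunov ratio. There is no condition on the scores, on $k$ or on the sample size $n$, and the bound is attained up to an absolute factor. A truncated-moment version also holds. For sign-and-rank statistics with exact scores, we deduce a bound that is uniform in $k$ and in the score-generating function. For a fixed score-generating function, asymptotic normality holds under square integrability, and the rate $n^{-1/2}$ holds under a third moment, with no smoothness or monotonicity assumption.

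## 1. Introduction

Rank tests and sign-and-rank tests are distribution-free, but their critical values are usually taken from a normal approximation. For sign-and-rank statistics, this approximation was justified by Hallin, Vermandele and Werker [14], in their Proposition 3.2 (nonserial case) and Proposition 4.1 (serial case). Both are limit theorems. In the serial one, the order $k$ is fixed and the score-generating function must have a moment of order $2+\delta$. It is natural to ask how accurate the approximation is, and how the accuracy depends on the scores and on $k$.

Given the number of negative observations, these statistics take the form

$$S=\sum_{t=k+1}^n a_t(R_t,\dots,R_{t-k}),\tag{1.1}$$

where $(R_1,\dots,R_n)$ is a uniform random permutation. For $k=0$, Bolthausen's theorem [2] bounds the error by a constant times the Lyapunov ratio.

The serial case, introduced in [12], is less well understood. Hallin and Rifi [13] obtained the rate $n^{-1/2}$ for product scores, under regularity conditions on the score-generating functions. Very general central limit theorems are given by Haeusler, Mason and Turova [11]. Turova [19] used Stein's method to derive Berry–Esseen and central limit theorems for generalized serial rank statistics, and a bound for $k=1$ appears in [5]. The theorem of Zhao, Bai, Chao and Liang [20] on double-indexed permutation statistics does not cover sparse statistics such as (1.1). This difficulty was recently overcome, for two indices and under boundedness conditions, by Liu, Shao and Xu [16]; see also Goldstein [10] for bounded statistics.

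If the ranks were independent, the optimal answer would be Shergin's inequality [17] for $k$-dependent variables. Janisch [15] recently extended it to dependency graphs and truncated moments. Any two ranks are dependent, however, so these results do not apply.

We prove that Shergin's inequality nevertheless holds for ranks. Write $\xi_t=a_t-\mathrm Ea_t$ and $\sigma^2=\operatorname{Var}S$. For all $n$, all $k$ and all scores,

$$\sup_x\big|\mathrm P(S-\mathrm ES\le\sigma x)-\Phi(x)\big|\le C\,\frac{(k+1)^2}{\sigma^3}\sum_t\mathrm E|\xi_t|^3,\tag{1.2}$$

with an absolute constant $C$ (Proposition 3.1). To our knowledge, the earlier results give neither this third-moment bound for general $k$ nor the optimal dependence on $k$.

We then remove the conditioning on the signs. Proposition 4.1 is the analogue of (1.2) for sign-and-rank statistics with exact scores, with $\sigma^2$ replaced by the part of the variance that is due to the ranks. We do not know whether the full variance can be used there uniformly in the scores. For a fixed score-generating function, which is the setting of [14], Proposition 4.2 gives the rate even when the ranks contribute nothing to the limiting variance.

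The usual couplings for permutations redraw a group of $k$ ranks, and thereby disturb about $k$ other parts of the sum. We avoid this loss by rearranging the ranks within a bounded number of blocks only. The main new tool, Lemma 2.3, shows that such rearrangements yield an approximate Stein coupling, in the spirit of [6], with constants independent of the block length. It is combined with Tikhomirov's differential equation for the characteristic function [18] and with two known inequalities, from [1, 4] and [3].

The paper is organized as follows. Section 2 collects the facts about random permutations. Section 3 proves (1.2) and shows that it is optimal. Section 4 treats sign-and-rank statistics, and ends with the autocorrelation statistics proposed in [14].

## 2. Ranks and blocks

### 2.1. Notation

The letters $C$ and $c$ denote positive absolute constants, and $C_p$ denotes a constant depending on $p$ only. Their values may change from line to line. We write $\operatorname{avg}$ for an arithmetic mean, $(x)_d:=x(x-1)\cdots(x-d+1)$, and

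$$\mathsf d(S):=\sup_x\big|\mathrm P\big(S-\mathrm ES\le x\sqrt{\operatorname{Var}S}\big)-\Phi(x)\big|.$$

The vector $R=(R_1,\dots,R_n)$ is uniform over the permutations of $\{1,\dots,n\}$. For a set $J$ of positions, let $R_J:=(R_t)_{t\in J}$. Let $\mathrm E^J$ denote conditional expectation given the ranks *outside* $J$, that is, averaging over all rearrangements of the ranks within $J$. We have $\mathrm E^{J'}\mathrm E^J=\mathrm E^{J'}$ for $J\subset J'$, and the projections associated with disjoint sets commute.

Fix $1\le b\le n$ and put $m:=\lfloor n/b\rfloor$. Cut the positions into consecutive *blocks* $B_1,\dots,B_m$ of length $b$, and a last, possibly empty, block $B_{m+1}$. The sets $J_j:=B_j\cup B_{j+1}$, $1\le j\le m$, are called *windows*. If $J$ is a union of blocks, $J^+$ is obtained by adding the adjacent blocks. A union of at most 200 blocks is called *small*. Unless otherwise stated, $m\ge m_0:=10^4$.

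### 2.2. Functions of disjoint sets of ranks

Let $X$ and $X'$ be the vectors of ranks at two disjoint sets of $w$ positions. The space of functions of $X$ is an orthogonal sum $V_0\oplus\dots\oplus V_w\oplus V_*$. Here $V_*$ consists of the functions whose average over the orderings of $X$ vanishes, and $V_d$ is spanned by the products

$$\prod_{i=1}^d\big(1[x_i\in X]-1[y_i\in X]\big),\qquad x_1,y_1,\dots,x_d,y_d\ \text{distinct};$$

see [9]. In particular, $V_1$ consists of the sums $\sum_{x\in X}\ell(x)$ with $\sum_{x=1}^n\ell(x)=0$.

Let $\tilde f(X,X')$ be the mean of $f$ over all $w$-tuples of distinct elements of $X\cup X'$, and put $Kf(X):=\mathrm E[\tilde f(X,X')\mid X]$. For $f\in V_d$,

$$\mathrm E[f(X')\mid X]=(-1)^d\rho_df(X),\qquad \rho_d:=\frac{(w)_d}{(n-w)_d}\le\Big(\frac w{n-w}\Big)^d,\tag{2.1}$$

and, if $4w\le n$,

$$Kf=\kappa_df,\qquad\kappa_d:=\frac{(w)_d\,(n-2w)_d}{(2w)_d\,(n-w)_d}.\tag{2.2}$$

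Both operators vanish on $V_*$. These classical formulas follow from two properties of the above products, which make sense for sets of any size. Complementation multiplies them by $(-1)^d$. Their mean over the $w$-subsets of a set of size $z$ is $(w)_d/(z)_d$ times their value at that set.

By (2.1), if $J$ and $J'$ are disjoint sets of at most $w\le n/2$ positions, and $H$ is a centered function of $R_J$, then

$$\|\mathrm E[H\mid R_{J'}]\|_2\le\frac w{n-w}\|H\|_2.\tag{2.3}$$

For small sets the factor is at most $C/m$. Hence, if each $\eta_j$ is a centered function of $R_{J_j}$,

$$\operatorname{Var}\sum_j\eta_j\le C\sum_j\|\eta_j\|_2^2.\tag{2.4}$$

By the Cauchy–Schwarz inequality, (2.4) also holds for $m<m_0$.

### 2.3. Two inequalities

The first lemma is due to Carlen, Lieb and Loss [4] for singletons, and to Barthe, Cordero-Erausquin, Ledoux and Maurey [1] in general. The second follows from Caputo's reduction to three sites [3]. We include the short proofs.

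**Lemma 2.1.** *If $f_1,\dots,f_s\ge0$ are functions of the ranks at disjoint sets of positions, then $\mathrm E\prod_if_i\le\prod_i\|f_i\|_2$.*

**Proof.** We may assume $f_i>0$. Let $\mathcal Ag(R):=\sum_\pi\{g(\pi\circ R)-g(R)\}$, where $\pi$ runs over the transpositions of two rank values. The function $g_i:=e^{x\mathcal A}(f_i^2)$ depends on the same positions as $f_i$, and tends to $\mathrm Ef_i^2$ as $x\to\infty$. Put $G:=\prod_ig_i^{1/2}$ and $z_i:=g_i(\pi\circ R)/g_i(R)$. For given $\pi$ and $R$, at most two of the $z_i$ differ from 1. The inequality between arithmetic and geometric means therefore gives

$$\frac{d}{dx}\mathrm EG=\sum_\pi\mathrm E\Big[G\sum_i\frac{z_i-1}2\Big]\ge\sum_\pi\mathrm E\Big[G\Big(\prod_iz_i^{1/2}-1\Big)\Big]=\mathrm E\,\mathcal AG=0.$$

Compare $x=0$ with $x\to\infty$. □

For a pair $e=\{i,j\}\subset\{1,\dots,m\}$, write $B_e:=B_i\cup B_j$.

**Lemma 2.2.** *For every function $f$ of $R$,*

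$$\sum_e\mathrm E(f-\mathrm E^{B_e}f)^2\ge\frac m2\,\mathrm E\operatorname{Var}(f\mid R_{B_{m+1}}).$$

**Proof.** Let $D_e:=\mathrm{Id}-\mathrm E^{B_e}$ and $\mathcal H:=\sum_eD_e$. For a triple $I$ of indices, let $\mathcal H_I:=\sum_{e\subset I}D_e$.

Condition on the ranks outside the three blocks of $I$. Then $\mathcal H_I=3\,\mathrm{Id}-\mathcal P_1-\mathcal P_2-\mathcal P_3$, where $\mathcal P_i$ is conditional expectation given the ranks in the $i$th of these blocks. In a population of size $3b$, the eigenvalues in (2.1) with $d\ge1$ lie in $[-1/2,1/4]$. The $3\times3$ matrix with unit diagonal and off-diagonal entries $\rho$ has eigenvalues $1+2\rho$ and $1-\rho$. Hence $\|\sum f_i\|_2^2\le\frac32\sum\|f_i\|_2^2$ for centered $f_i$ in the range of $\mathcal P_i$. Equivalently, $\sum\mathcal P_i\le\frac32$ on centered functions. It follows that $\mathcal H_I^2\ge\frac32\mathcal H_I$.

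For disjoint $e$ and $e'$, the product $D_eD_{e'}$ is a projection. Therefore

$$\mathcal H^2\ge\mathcal H+\sum_I(\mathcal H_I^2-\mathcal H_I)\ge\mathcal H+\frac{m-2}2\mathcal H=\frac m2\mathcal H.$$

The kernel of $\mathcal H$ consists of the functions of $R_{B_{m+1}}$, and the lemma follows. □

### 2.4. A decomposition of local functions

Fix $1\le r\le18$, and put $w:=rb$ and $M:=\lfloor n/w\rfloor$. Let $P_1,\dots,P_M$ be the consecutive disjoint unions of $r$ blocks of length $b$.

**Lemma 2.3.** *Let $J$ be a union of at most $r$ blocks, and let $H$ be a centered function of $R_J$. Then*

$$H=\operatorname*{avg}_{l\ne l'}\zeta_{ll'}+\varrho,$$

*where $\zeta_{ll'}$ is a function of the ranks in $J\cup P_l\cup P_{l'}$ with $\mathrm E^{J\cup P_l\cup P_{l'}}\zeta_{ll'}=0$, and*

$$\|\zeta_{ll'}\|_p\le C\|H\|_p\quad(p=3/2,\,3),\qquad\|\varrho\|_2\le\frac Cm\|H\|_2,\qquad\|\varrho\|_{3/2}\le\frac C{m^{2/3}}\|H\|_{3/2}.$$

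**Proof.** Regard $H$ as a function $h$ of a $w$-tuple of ranks, which depends on the first $|J|$ entries only. Put $X_l:=R_{P_l}$.

*Step 1: an inversion.* Let $A:=K/\kappa_1$. Since $K$ is a Markov operator and $\kappa_1\ge1/3$, the norm of $A$ on $L^1$ and on $L^\infty$ is at most 3. By (2.2), $A$ is the identity on $V_1$, and its other eigenvalues on centered functions lie in $[0,1/2]$. Thus the operator $G_s:=A^s(\mathrm{Id}-A)(\mathrm{Id}-\mathrm E)$ has norm at most $2^{-s}$ on $L^2$, and at most $8\cdot3^s$ on $L^1$ and $L^\infty$. By the Riesz–Thorin theorem, its norm on $L^{3/2}$ and on $L^3$ is at most $2(3/4)^{s/3}$. Define

$$g:=\sum_{s\ge0}(s+1)G_sh,\qquad h_1:=h-\sum_{s\ge0}G_sh.$$

Then $\|g\|_p+\|h_1\|_p\le C\|h\|_p$ for $p=3/2,2,3$. Checking on each eigenspace shows that $h_1\in V_1$ and $h=g-Ag+h_1$.

*Step 2: the decomposition.* Set

$$\zeta_{ll'}:=\{H-h(X_l)\}+\{g(X_l)-\tilde g(X_l,X_{l'})\}.$$

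The first bracket is annihilated by $\mathrm E^{J\cup P_l}$, whether or not $J$ meets $P_l$. The second is annihilated by $\mathrm E^{P_l\cup P_{l'}}$. So $\zeta_{ll'}$ has the stated properties, and

$$\varrho=\operatorname*{avg}_lh_1(X_l)+\operatorname*{avg}_{l\ne l'}v_{ll'},\qquad v_{ll'}:=\tilde g(X_l,X_{l'})-\tfrac12Ag(X_l)-\tfrac12Ag(X_{l'}).$$

*Step 3: the linear term.* Write $h_1(X)=\sum_{x\in X}\ell(x)$ with $\sum_x\ell(x)=0$. Then $\sum_lh_1(X_l)$ is minus the sum of $\ell(R_t)$ over the $z<w$ positions outside $\bigcup P_l$. The conditional expectation of $h_1(X)$ given $z$ entries of $X$ is $(n-w)/(n-z)$ times the sum of $\ell$ over these entries. Hence $\|\operatorname{avg}_lh_1(X_l)\|_p\le C\|h_1\|_p/m$.

*Step 4: the quadratic term.* The kernel $v$ is symmetric and centered, with $\|v_{12}\|_2\le2\|g\|_2$. Moreover,

$$\mathrm E[v_{12}\mid X_1]=(\kappa_1-\tfrac12)Ag(X_1)-\tfrac12\mathrm E[Ag(X_2)\mid X_1],$$

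which has $L^2$ norm at most $C\|g\|_2/m$. Applying (2.3) conditionally on $X_1$, we get $\mathrm Ev_{12}v_{13}\le C\|g\|_2^2/m$.

Next, apply (2.1) to $2w$-tuples. The term $d=0$ is absent, and the terms with odd $d$ are nonpositive. Hence $\mathrm Ev_{12}v_{34}\le C\|g\|_2^2/m^2$. Consequently,

$$\mathrm E\Big(\operatorname*{avg}_{l\ne l'}v_{ll'}\Big)^2=\binom M2^{-1}\Big\{\mathrm Ev_{12}^2+2(M-2)\mathrm Ev_{12}v_{13}+\binom{M-2}2\mathrm Ev_{12}v_{34}\Big\}\le\frac{C\|g\|_2^2}{m^2}.$$

The linear map $g\mapsto\operatorname{avg}v_{ll'}$, preceded by centering, thus has norm at most $C/m$ on $L^2$. Its norm on $L^1$ is at most 8. By interpolation, its norm on $L^{3/2}$ is at most $Cm^{-2/3}$. □

## 3. Serial linear rank statistics

### 3.1. Definition and reduction to blocks

A *block sum* is a statistic

$$W=\sum_{j=1}^m\eta_j,\qquad\eta_j\ \text{a centered function of }R_{J_j}.$$

Any statistic (1.1), once centered, is a block sum: take $b=k+1$, and let $\eta_j$ be the sum of the $\xi_t$ with $t-k\in B_j$.

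Assume that $\operatorname{Var}W=1$, and put $L:=\sum_j\mathrm E|\eta_j|^3$ and $\beta:=(L/m)^{1/3}$. By (2.4), $1\le Cm\beta^2$. Since $L=m\beta^3$, this gives

$$m^{-1/2}\le C\beta\le CL.\tag{3.1}$$

In particular, $m\ge m_0$ as soon as $L$ is small enough.

For a union $J$ of blocks, let $W_J$ be the sum of the $\eta_j$ whose windows meet $J$. Then $W_J$ is a function of $R_{J^+}$, and $W-W_J$ is a function of the ranks outside $J$.

### 3.2. Conditional characteristic functions

**Lemma 3.1.** *There is an absolute constant $L_0>0$ with the following property. If $L\le L_0$, $J$ is small, $Q$ is a complex function of $R_J$ and $|u|\le c/L$, then*

$$|\mathrm E\,Qe^{\mathrm iuW}|\le e^{-cu^2}\|Q\|_1+C(L^2/m)^{1/3}\|Q\|_{3/2}.$$

**Proof.** By (2.3), $\|\mathrm E[W\mid R_{B_{m+1}}]\|_2\le L^{1/3}+C\beta\le1/2$. Lemma 2.2 therefore gives $\sum_e\mathrm E(W-\mathrm E^{B_e}W)^2\ge3m/8$.

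Say that two pairs $e,e'$ conflict if $B_e^+$ and $B_{e'}^+$ have a block in common. Each pair conflicts with fewer than $10m$ others. So the pairs can be split into $10m$ conflict-free classes, and one class $\mathcal M$ satisfies

$$\sum_{e\in\mathcal M}\mathrm E(W-\mathrm E^{B_e}W)^2\ge3/80.$$

Let $\delta_e$ be the difference of two copies of $W_{B_e}$ that are independent given the ranks outside $B_e$. Then $\sum_{\mathcal M}\mathrm E\delta_e^2\ge3/40$. Each $\eta_j$ enters at most one $W_{B_e}$ with $e\in\mathcal M$, so $\sum_{\mathcal M}\mathrm E|\delta_e|^3\le CL$. For a large absolute constant $C_1$, the variables

$$\theta_e:=\mathrm E\big[\delta_e^2\,1[|\delta_e|\le C_1L]\ \big|\ \text{ranks outside }B_e\big]$$

therefore satisfy $0\le\theta_e\le C_1^2L^2$ and $\sum_{\mathcal M}\mathrm E\theta_e\ge1/20$.

Put $f_e:=\mathrm E^{B_e}\exp(\mathrm iuW_{B_e})$. Both $f_e$ and $\theta_e$ are functions of the ranks in $B_e^+$. Since $1-\cos x\ge x^2/3$ for $|x|\le1$, we have $|f_e|^2\le1-u^2\theta_e/3$ whenever $|u|\le1/(C_1L)$.

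Let $\mathcal M'$ consist of the $e\in\mathcal M$ such that $B_e^+$ does not meet $J$. At most 200 pairs are discarded. Applying all the $\mathrm E^{B_e}$, $e\in\mathcal M'$, to $e^{\mathrm iuW}$ leaves its conditional expectation given $R_J$ unchanged, and produces a function of modulus $\prod_{\mathcal M'}|f_e|$. Lemma 2.1, applied conditionally on $R_J$, yields

$$\big|\mathrm E[e^{\mathrm iuW}\mid R_J]\big|\le\prod_{\mathcal M'}\mathrm E\big[|f_e|^2\mid R_J\big]^{1/2}\le e^{-u^2\Theta/6},\qquad\Theta:=\sum_{\mathcal M'}\mathrm E[\theta_e\mid R_J].$$

For $L_0$ small, $\mathrm E\Theta\ge1/40$. By (2.3),

$$\operatorname{Var}\Theta\le\frac C{m^2}\Big(\sum_{\mathcal M'}\|\theta_e\|_2\Big)^2\le\frac Cm\sum_{\mathcal M'}\mathrm E\theta_e^2\le\frac{CL^2}m\,\mathrm E\Theta.$$

Chebyshev's inequality gives $\mathrm P(\Theta<1/80)\le CL^2/m$. Use the exponential bound outside this event, and Hölder's inequality on it. □

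### 3.3. The Berry–Esseen bound

Write $\Psi(x):=\min(x^2,|x|^3)$. The following is the main result of the paper for ranks.

**Proposition 3.1.** *There is an absolute constant $C$ for which the following hold.*

(i) (Block sums) *For all $1\le b\le n$ and every block sum $W$ with variance 1,*

$$\mathsf d(W)\le C\sum_j\mathrm E\Psi(\eta_j).$$

(ii) (Serial rank statistics) *For all $0\le k<n$, every statistic (1.1) with variance $\sigma^2>0$, and every $p\in[2,3]$,*

$$\mathsf d(S)\le\frac C{k+1}\sum_t\mathrm E\Psi\Big(\frac{(k+1)\xi_t}\sigma\Big)\le C\,\frac{(k+1)^{p-1}}{\sigma^p}\sum_t\mathrm E|\xi_t|^p.$$

For $k=0$ and $p=3$, part (ii) is Bolthausen's theorem. The truncated bound yields a Lindeberg-type condition in which $k$ may grow with $n$. The values $1,\dots,n$ serve only as labels, so the proposition applies to a random ordering of any $n$ objects.

**Proof.** Steps 1 to 3 show that $\mathsf d(W)\le CL$. We may assume that $L\le L_0$. Let $\chi(u):=\mathrm Ee^{\mathrm iuW}$ and $|u|\le c/L$.

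*Step 1: first decomposition.* Apply Lemma 2.3, with $r=2$, to each $\eta_j$. For $\alpha=(j,l,l')$, put $J_\alpha:=J_j\cup P_l\cup P_{l'}$ and $W_\alpha:=W_{J_\alpha}$. Let $\sum^*$ denote summation over $j$ and averaging over the other indices; its total weight is $m$. We obtain

$$W=\sum\nolimits^*\zeta_\alpha+\varrho,\qquad\mathrm E^{J_\alpha}\zeta_\alpha=0,\qquad\|\varrho\|_2\le C\beta\le CL.\tag{3.2}$$

A given window meets $J_\alpha$ only for a set of indices $\alpha$ of total weight at most $C$. Hence

$$\sum\nolimits^*\|\zeta_\alpha\|_3^3+\sum\nolimits^*\|W_\alpha\|_3^3\le CL.\tag{3.3}$$

Since $W-W_\alpha$ depends only on the ranks outside $J_\alpha$,

$$\mathrm E\zeta_\alpha e^{\mathrm iuW}=\mathrm E\zeta_\alpha(1-e^{-\mathrm iuW_\alpha})e^{\mathrm iuW},\qquad\sum\nolimits^*\mathrm E\zeta_\alpha W_\alpha=1-\mathrm E\varrho W.\tag{3.4}$$

Define

$$Q_\alpha:=\zeta_\alpha(1-e^{-\mathrm iuW_\alpha}-\mathrm iuW_\alpha),\qquad H_\alpha:=\zeta_\alpha W_\alpha-\mathrm E\zeta_\alpha W_\alpha.$$

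These are functions of the ranks in $J_\alpha^+$, a union of at most 18 blocks. From $\chi'=\mathrm i\mathrm EWe^{\mathrm iuW}$ and (3.4),

$$\chi'(u)+u\chi(u)=\mathrm i\mathrm E\varrho e^{\mathrm iuW}+u\chi(u)\mathrm E\varrho W+\mathrm i\sum\nolimits^*\mathrm EQ_\alpha e^{\mathrm iuW}-u\sum\nolimits^*\mathrm EH_\alpha e^{\mathrm iuW}.\tag{3.5}$$

As $\mathrm E\varrho=0$, the first term on the right is at most $CL\min(1,|u|)$ in modulus. By Lemma 3.1 with $Q=1$, the second is at most $CL|u|(e^{-cu^2}+L^{2/3})$.

For the third term, note that $|Q_\alpha|\le|\zeta_\alpha|\min(u^2W_\alpha^2,\,2|uW_\alpha|)$. By (3.3) and Hölder's inequality,

$$\sum\nolimits^*\|Q_\alpha\|_1\le CLu^2,\qquad\sum\nolimits^*\|Q_\alpha\|_{3/2}\le C|u|m^{1/3}L^{2/3}.$$

Lemma 3.1 then bounds the third term by $CLu^2e^{-cu^2}+CL^{4/3}|u|$.

*Step 2: second decomposition.* By (3.3), $\sum^*\|H_\alpha\|_{3/2}^{3/2}\le CL$, and so $\sum^*\|H_\alpha\|_{3/2}\le Cm^{1/3}L^{2/3}$. Apply Lemma 2.3, with $r=18$, to $H_\alpha$. It gives a remainder $\varrho_\alpha$, and functions $\zeta_{\alpha'}$ indexed by $\alpha'=(\alpha,l,l')$. The corresponding sets $J_{\alpha'}$ consist of at most 54 blocks, so that $J_{\alpha'}^+$ is small. As before, $\sum^*\|W_{\alpha'}\|_3^3\le CL$, and

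$$\mathrm E\zeta_{\alpha'}e^{\mathrm iuW}=\mathrm EQ_{\alpha'}e^{\mathrm iuW},\qquad Q_{\alpha'}:=\zeta_{\alpha'}(1-e^{-\mathrm iuW_{\alpha'}}).$$

Here $|Q_{\alpha'}|\le|\zeta_{\alpha'}|\min(|uW_{\alpha'}|,2)$, whence

$$\sum\nolimits^*\|Q_{\alpha'}\|_1\le CL|u|,\qquad\sum\nolimits^*\|Q_{\alpha'}\|_{3/2}\le Cm^{1/3}L^{2/3}.$$

Also, by (3.1), $\sum^*\|\varrho_\alpha\|_{3/2}\le Cm^{-1/3}L^{2/3}\le CL^{4/3}$. By Lemma 3.1, the fourth term in (3.5) is thus at most $CLu^2e^{-cu^2}+CL^{4/3}|u|$.

*Step 3: integration.* We have shown that

$$|\chi'(u)+u\chi(u)|\le\epsilon(u):=CL\min(1,u)+CL^{4/3}u,\qquad0\le u\le c/L.$$

Since $\epsilon$ is increasing,

$$|\chi(u)-e^{-u^2/2}|\le\epsilon(u)\int_0^ue^{(x^2-u^2)/2}dx\le\epsilon(u)\min(u,2/u).$$

Esseen's smoothing inequality now gives

$$\mathsf d(W)\le C\int_0^{c/L}|\chi(u)-e^{-u^2/2}|\frac{du}u+CL\le CL+CL^{4/3}\log(1/L)\le CL.$$

*Step 4: truncation.* Let $\Lambda:=\sum_j\mathrm E\Psi(\eta_j)$, which we may assume small. Let $\eta_j'$ be the centered version of $\eta_j1[|\eta_j|\le1]$, and let $\eta_j'':=\eta_j-\eta_j'$. Denote the two block sums by $W'$ and $W''$. Then

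$$\sum_j\mathrm E|\eta_j'|^3+\sum_j\mathrm E|\eta_j''|^2+\sum_j\mathrm E|\eta_j''|^{3/2}\le C\Lambda.$$

By (2.4), $\operatorname{Var}W''\le C\Lambda$, so $\operatorname{Var}W'\in[1/4,4]$. Applied to $W'$, (3.1) gives $m^{-1/2}\le C\Lambda$.

Decompose $W''=\sum^*\zeta_\alpha''+\varrho''$ as in Step 1. Then $\|\varrho''\|_2\le C(\Lambda/m)^{1/2}\le C\Lambda$, and

$$|\mathrm EW''W'|\le\sum\nolimits^*\|\zeta_\alpha''\|_{3/2}\|W'_\alpha\|_3+\|\varrho''\|_2\|W'\|_2\le C\Lambda.$$

Thus $|\operatorname{Var}W'-1|\le C\Lambda$. Outside an event of probability at most $\Lambda$, the difference $W-W'$ equals a constant of modulus at most $\Lambda$. Since $\mathsf d(W')\le C\Lambda$ by Steps 1 to 3, part (i) follows.

*Step 5: part (ii).* The function $|x|^3/(1+|x|)$ is convex and lies between $\Psi/2$ and $\Psi$. With $b=k+1$, Jensen's inequality gives

$$\Psi(\eta_j/\sigma)\le\frac2b\sum_{t:\,t-k\in B_j}\Psi(b\xi_t/\sigma).$$

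Apply (i), and then the inequality $\Psi(x)\le|x|^p$. □

### 3.4. Example: optimality of the bound

Let $k\ge1$ and $m=\lfloor n/(k+1)\rfloor\ge2$. For each $s=j(k+1)$ with $1\le j<m$, put

$$a_t:=\operatorname{sign}(R_{s+1}-R_s),\qquad t=s+1,\dots,s+k,$$

and let all other scores vanish. Then $S$ is $k$ times a sum of $m-1$ independent random signs, so that $\mathsf d(S)\ge c(m-1)^{-1/2}$. On the other hand,

$$(k+1)^2\sigma^{-3}\sum_t\mathrm E|\xi_t|^3\le4(m-1)^{-1/2}.$$

Hence (1.2) is attained up to an absolute factor for every $k\ge1$ and every $n\ge2k+2$.

## 4. Serial and nonserial linear sign-and-rank statistics

### 4.1. Definition and a bound for arbitrary scores

Let $Z_1,\dots,Z_n$ be i.i.d., with a continuous distribution function $F$ such that $F(0)=1/2$. Put $U_t:=F(Z_t)$. Let $R$ be the vector of ranks, $N$ the number of negative observations, and $Y:=(n-2N)/\sqrt n$. Then $N$ is binomial $(n,1/2)$ and independent of $R$, and the pair $(N,R)$ determines the signs. We consider

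$$S=\sum_{t=k+1}^na_t(N;R_t,\dots,R_{t-k}).$$

This includes the nonserial ($k=0$) and serial statistics of [14], up to their normalization by $n-k$. Write

$$\sigma_N^2:=\operatorname{Var}(S\mid N),\qquad\tau^2:=\mathrm E\sigma_N^2,\qquad\mathrm E[S\mid N]=\mathrm ES+\gamma Y+\Delta,$$

where $\Delta$ is orthogonal to 1 and $Y$. Thus $\tau^2$ is the contribution of the ranks to the variance. Proposition 3.1 applies as it stands to the conditional law of $S$ given $N$. Integration over $N$ gives the following.

**Lemma 4.1.** *If $\tau>0$ and $2<p\le3$, then*

$$\mathsf d(S)\le C\Big\{\frac{(k+1)^{p-1}}{\tau^p}\sum_t\mathrm E\big|a_t-\mathrm E[a_t\mid N]\big|^p+\frac{\mathrm E|\sigma_N^2-\tau^2|}{\tau^2}+\frac{\|\Delta\|_2}\tau+\frac1{\sqrt n}\Big\}.$$

**Proof.** Assume that $\tau=1$, $\mathrm ES=0$ and $\|\Delta\|_2\le1$. The event $\sigma_N^2<1/2$ has probability at most $2\mathrm E|\sigma_N^2-1|$. Outside it, Proposition 3.1(ii) allows us to replace $\mathrm P(S\le x\mid N)$ by $\Phi((x-\gamma Y-\Delta)/\sigma_N)$, with an expected error bounded by the first term. The latter quantity differs from $\Phi(x-\gamma Y)$ by at most $C(|\Delta|+|\sigma_N^2-1|)$.

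By the Berry–Esseen theorem for $Y$, the expectation $\mathrm E\Phi(x-\gamma Y)$ is within $Cn^{-1/2}$ of $\Phi(x/\sqrt{1+\gamma^2})$, whatever the value of $\gamma$. Finally, $\operatorname{Var}S=1+\gamma^2+\|\Delta\|_2^2$. □

### 4.2. Exact and approximate scores

For a function $f$ of $U_1,\dots,U_n$, write $\hat f:=\mathrm E[f\mid N,R]$. If $f$ depends only on $U_J:=(U_t)_{t\in J}$, then $\hat f$ depends only on $(N,R_J)$. Given square-integrable functions $\varphi_t$ on $(0,1)^{k+1}$, put

$$T:=\sum_{t=k+1}^n\varphi_t(U_t,\dots,U_{t-k}).$$

The statistic with *exact scores* is $S=\hat T$. The *approximate scores* of [14] are obtained instead by replacing each $U_t$ in $T$ with $u_N(R_t)$, where

$$u_N(i):=\frac i{2(N+1)}\quad(i\le N),\qquad u_N(i):=\frac12+\frac{i-N}{2(n-N+1)}\quad(i>N).$$

The next two lemmas show that exact scores depend regularly on $N$, however irregular the $\varphi_t$ may be.

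**Lemma 4.2.** *Let $f$ and $g$ be functions of $U_J$, where $|J|=w\le n/2$, and let $p>2$. Then*

$$\big\|\mathrm E[\hat f\hat g\mid N]-\mathrm E\hat f\hat g\big\|_1\le C_p(w/n)^{1/2}\|f\|_p\|g\|_p.$$

*If $w=1$, this also holds for $p=2$.*

**Proof.** Let $\omega$ record the signs and the relative order of the observations in $J$, and let $i$ be the number of negative ones among them. Then $q:=N-i$ is binomial $(n-w,1/2)$ and independent of $U_J$.

The points $U_J$ and $1/2$ cut $(0,1)$ into intervals. Given $(\omega,q)$, knowing $R_J$ amounts to knowing how many of the other points fall in each interval. On each side of $1/2$, the rescaled interval lengths are uniform on a simplex and the counts are multinomial. The two sides are independent. Consequently,

$$G(\omega,q):=\mathrm E[\hat f\hat g\mid\omega,q]=\big\langle f,(\mathcal D_{i,q}\otimes\mathcal D_{w-i,n-w-q})g\big\rangle_\omega.$$

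Here the inner product is conditional on $\omega$, and $\mathcal D_{i,q}$ is the Bernstein–Durrmeyer operator of degree $q$ on the $i$-dimensional simplex. By [7], $\mathcal D_{i,q}$ acts on the orthogonal polynomials of degree $d$ as multiplication by

$$\lambda_d(q)=\prod_{s=0}^{d-1}\frac{q-s}{q+i+1+s},$$

which vanishes for $d>q$. For $d\le q+1$, put $x:=d(d+i)/(q+i+1)$. Then

$$\lambda_d(q+1)-\lambda_d(q)=\frac{x\,\lambda_d(q+1)}{q+1},\qquad\lambda_d(q+1)=\prod_{s<d}\Big(1-\frac{i+1+2s}{q+i+2+s}\Big)\le e^{-x/2}.$$

Hence $\|\mathcal D_{i,q+1}-\mathcal D_{i,q}\|\le1/(q+1)$, uniformly in $i$. Let $q_0:=\lfloor(n-w)/2\rfloor$ and $G_0(\omega):=G(\omega,q_0)$. The operators are contractions, so

$$|G(\omega,q)-G_0(\omega)|\le C\frac{|q-q_0|}n\,\mathrm E[f^2\mid\omega]^{1/2}\,\mathrm E[g^2\mid\omega]^{1/2}.$$

The expectation of the right-hand side is at most $Cn^{-1/2}\|f\|_2\|g\|_2$.

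It remains to bound $\|\mathrm E[G_0\mid N]-\mathrm EG_0\|_1$, which is the supremum of $\operatorname{Cov}(G_0,\phi(N))$ over $|\phi|\le1$. The law of $q$ is within $Cn^{-1/2}$ of that of $q+1$ in total variation. So $\mathrm E[\phi(N)\mid\omega]$ is a function of $i$ with Lipschitz constant $Cn^{-1/2}$. By Hölder's inequality, the covariance is at most

$$Cn^{-1/2}\|G_0\|_{p/2}\,\big\|i-\lfloor w/2\rfloor\big\|_{p/(p-2)}\le C_p(w/n)^{1/2}\|f\|_p\|g\|_p.$$

For $w=1$, the variable $i$ is bounded and we may take $p=2$. □

Now take $b=k+1$, and write $T-\mathrm ET=\sum_j\eta_j$ as in Section 3.1, each $\eta_j$ being a centered function of $U_{J_j}$. For $2<p\le3$, redefine $\beta:=(m^{-1}\sum_j\|\eta_j\|_p^p)^{1/p}$.

**Lemma 4.3.** *For exact scores and $m\ge m_0$,*

$$\|\Delta\|_2\le2\beta,\qquad\mathrm E|\sigma_N^2-\tau^2|\le C_p\,m^{1/2}\beta^2.$$

**Proof.** Put $w:=2b$.

*The conditional mean.* Expand the conditional expectation of $\eta_j$ given the signs in the orthonormal basis of products of signs. Given $N$, a product of $d$ signs has as its expectation the mean of all $\binom nd$ such products. These means have squared norm $\binom nd^{-1}$, and are orthogonal for different $d$. At most $\binom wd$ products of degree $d$ occur in the expansion, and $\binom wd/\binom nd\le(w/n)^d$. By the Cauchy–Schwarz inequality,

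$$\|\mathrm E[\eta_j\mid N]\|_2^2\le(w/n)\|\eta_j\|_2^2,\tag{4.1}$$

and the part of $\mathrm E[\eta_j\mid N]$ orthogonal to $Y$ has norm at most $(w/n)\|\eta_j\|_2$. Summing over $j$ gives $\|\Delta\|_2\le2\beta$.

*Neighboring windows.* It suffices to show that $\sigma_N^2=\sum_{i,j}\operatorname{Cov}(\hat\eta_i,\hat\eta_j\mid N)$ lies within $C_pm^{1/2}\beta^2$ of some constant in $L^1$. For the sum over $|i-j|\le1$, this follows from Lemma 4.2 and (4.1).

*Disjoint windows.* Regard all the $\eta_j$ as functions of $w$ arguments. Let $\Gamma(f,g)$ be the conditional covariance, given $N$, of $\hat f$ and $\hat g$ when $f$ and $g$ are evaluated at disjoint sets of positions. By (2.3), $\mathrm E|\Gamma(f,g)|\le C\|f\|_2\|g\|_2/m$. Up to an $L^1$ error $C\beta^2$, the sum over $|i-j|\ge2$ therefore equals $\Gamma(H,H)$, where $H:=\sum_j\eta_j$ is again a function of $w$ arguments. Note that $\|H\|_2\le m\beta$. We may symmetrize $H$ without changing $\Gamma(H,H)$.

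Evaluate $H$ at a set $P$ of $w$ positions, and let $\Pi$ be the projection onto $V_1$ for fixed $N$. By (2.1), up to a further $L^1$ error $C\beta^2$,

$$\Gamma(H,H)=-\rho_1\,\mathrm E[(\Pi\hat H)^2\mid N],\qquad\rho_1\le C/m.$$

It is thus enough to prove that

$$\mathrm E[(\Pi\hat H)^2\mid N]\ \text{ lies within }\ Cm^{-1/2}\|H\|_2^2\ \text{ of a constant in }L^1.\tag{4.2}$$

Use Hoeffding's decomposition to write $H=H_1+H_2$, where $H_1=\sum_{t\in P}h(U_t)$ and $H_2$ has no component of order less than 2. Then $w\|h\|_2^2+\|H_2\|_2^2=\|H\|_2^2$. We have

$$\mathrm E[(\Pi\hat H_1)^2\mid N]=\frac{w(n-w)}{n-1}\operatorname{Var}(\hat h\mid N).$$

By Lemma 4.2 for a single position, and by the analogue of (4.1), this lies within $Cn^{-1/2}\|H\|_2^2$ of a constant in $L^1$.

Next, write $D:=\Pi\hat H_2=\sum_{t\in P}\ell(N;R_t)$, where $\sum_x\ell(N;x)=0$. Let $D'$ be the same sum over a set $P'$ of $\lfloor n/2\rfloor$ positions disjoint from $P$. Then

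$$\mathrm E[D'\mid N,R_P]=-\frac{|P'|}{n-w}D,\qquad\|D'\|_2^2\le Cm\|D\|_2^2.$$

It follows that

$$\|D\|_2^2=\mathrm E\hat H_2D=-\frac{n-w}{|P'|}\,\mathrm EH_2D'.$$

The variable $D'$ is symmetric in the $U_t$ with $t\notin P'$. In the last expectation, we may therefore replace $H_2$ by the $U$-statistic with kernel $H_2$ built on these variables. That $U$-statistic has no component of order less than 2, so its norm is at most $w\|H_2\|_2/(n-|P'|)\le C\|H\|_2/m$. Hence $\|D\|_2\le Cm^{-1/2}\|H\|_2$. Since $\Pi\hat H=\Pi\hat H_1+D$, this proves (4.2). □

### 4.3. Unconditional normal approximation

We can now state the main result for sign-and-rank statistics.

**Proposition 4.1.** *Let $0\le k<n$ and $2<p\le3$. Let $S$ be the statistic with exact scores associated with arbitrary functions $\varphi_t\in L^p((0,1)^{k+1})$, and assume that $\tau>0$. Then, for every real $\gamma'$,*

$$\mathsf d(S+\gamma'Y)\le C_p\,\frac{(k+1)^{p-1}}{\tau^p}\sum_t\mathrm E|\varphi_t-\mathrm E\varphi_t|^p.$$

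The scores of Section 3.4 are exact scores, so the bound for $p=3$ is again of optimal order.

In the nonserial case $\varphi_t=c_t\varphi$, replacing $c_t$ by $c_t-\bar c$ changes $S$ only by an affine function of $Y$. Moreover, $\tau^2$ is asymptotic to $\operatorname{Var}\varphi(U_1)\sum_t(c_t-\bar c)^2$. For a fixed nonconstant $\varphi\in L^p$ and nonconstant $(c_t)$, we obtain

$$\mathsf d(S)=O\Big(\sum_t|c_t-\bar c|^p\Big/\Big\{\sum_t(c_t-\bar c)^2\Big\}^{p/2}\Big).$$

The boundedness conditions imposed on $\bar c$ and $n^{-1}\sum(c_t-\bar c)^2$ in Proposition 3.2 of [14] are not needed.

**Proof of Proposition 4.1.** Assume that $\tau=1$. The quantity $L:=m\beta^p$ is at most $(k+1)^{p-1}\sum_t\mathrm E|\varphi_t-\mathrm E\varphi_t|^p$, and we may suppose it smaller than a constant depending on $p$.

Since $1\le\operatorname{Var}T\le3m\beta^2$, we have $m^{-1/2}\le\sqrt3\beta$ and $\beta^{p-2}\le3L$. Thus $\beta\le1$ and $m\ge m_0$. Furthermore,

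$$n^{-1/2}\le\sqrt3\beta\le3\sqrt3L,\qquad m^{1/2}\beta^2\le\sqrt3m\beta^3\le\sqrt3L.$$

Apply Lemma 4.1, bounding its first term by Jensen's inequality and the next two by Lemma 4.3. Adding $\gamma'Y$ to $S$ affects none of these terms. □

We now turn to the setting of Proposition 4.1 of [14], where $k$ is fixed and $\varphi_t=\varphi$. Take the Hoeffding decomposition of each summand of $T$, and group the components whose index sets are translates of each other. This gives

$$T-\mathrm ET=\sum_{t=1}^nh(U_t)+T_2+T_\partial,\qquad T_2:=\sum_{t=k+1}^ng(U_t,\dots,U_{t-k}).\tag{4.3}$$

Here $h$ is the sum of the $k+1$ first-order components of $\varphi$. All the components of $g$ have order at least 2 and involve its first argument, so the summands of $T_2$ are orthogonal. The boundary term $T_\partial$ is a signed sum of a bounded number of components of $\varphi$. Put

$$V^2:=\|g\|_2^2,\qquad\gamma_0:=\mathrm E\,h(U_1)\operatorname{sign}(U_1-\tfrac12).$$

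These are the two ingredients of the limiting variance $V^2+\gamma_0^2$ in (4.6) of [14].

**Proposition 4.2.** *Fix $k$ and a square-integrable $\varphi$ such that $V^2+\gamma_0^2>0$. Then, as $n\to\infty$:*

(i) (Asymptotic normality) *$n^{-1/2}(S-\mathrm ES)$ converges in law to $\mathcal N(0,V^2+\gamma_0^2)$ for exact scores. The same holds for approximate scores if $\varphi$ is a linear combination of square-integrable functions that are monotone in all their arguments.*

(ii) (Rate of convergence) *If $\varphi\in L^p$ with $2<p\le3$, then $\mathsf d(S)=O(n^{-(p-2)/2})$ for exact scores.*

Part (i) is elementary, and shows that the moment of order $2+\delta$ assumed in [14] is superfluous. By part (ii), that same assumption yields the rate $n^{-\min(\delta,1)/2}$.

**Proof.** From (4.3), the statistic with exact scores satisfies

$$S-\mathrm ES=\gamma_0\sqrt n\,Y+\hat T_2+\hat T_\partial.$$

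Given the order statistics, $T_2-\hat T_2$ is a serial rank statistic. By (2.4), its expected conditional variance is $O(n\|g-\hat g\|_2^2)$. This is $o(n)$, because the eigenvalues $\lambda_d(q)$ tend to 1 as $q\to\infty$. The conditional expectations of $T_2$ and $\hat T_2$ given the order statistics are bounded in $L^2$, since $g$ has no component of order less than 2. Hence

$$\|S-\mathrm ES-\gamma_0\sqrt n\,Y-T_2\|_2=o(\sqrt n),\qquad\tau^2=nV^2+o(n).$$

Up to $k$ bounded terms, $\gamma_0\sqrt n\,Y+T_2$ is the sum of a stationary, square-integrable, $k$-dependent sequence. Its variance is $n(V^2+\gamma_0^2)+O(1)$. The central limit theorem for such sequences [8] proves (i) for exact scores. Under the monotonicity assumption, Proposition 4.1(i) of [14] states that exact and approximate scores admit the same asymptotic representation. The two centered statistics then differ by $o_{\mathrm P}(\sqrt n)$, which completes (i).

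If $V>0$, part (ii) follows from Proposition 4.1 above. If $V=0$, then $S-\mathrm ES=\gamma_0(n-2N)+\hat T_\partial$, with $\gamma_0\ne0$. Given $N$, any $k+1$ of the $U_t$ have a joint density bounded by $2^{k+1}$. So $\mathrm E[\hat T_\partial^2\mid N]\le C_\varphi$, a constant independent of $n$ and $N$. By Chebyshev's inequality, deleting $\hat T_\partial$ changes the distribution function at $x$ by at most

$$\sum_\nu\mathrm P(N=\nu)\min\Big(1,\frac{C_\varphi}{(x-\gamma_0(n-2\nu))^2}\Big)=O(n^{-1/2}),$$

uniformly in $x$. Since $\operatorname{Var}S=n\gamma_0^2+O(\sqrt n)$, the Berry–Esseen theorem for $N$ concludes the proof. □

For approximate scores, a bounded third moment and a variance of order $n$ do not guarantee the rate $n^{-1/2}$. Take $k=0$ and the monotone function

$$\varphi_t(u)=-\operatorname{sign}(u-\tfrac12)+n^{1/3}\,1[u<1/(n+1)],$$

whose $L^3$ norm is at most 2. The resulting statistic is $2N-n+n^{1/3}1[N\ge n/2]$. It omits a central interval of length $n^{1/3}$, so that $\mathsf d(S)\ge cn^{-1/6}$. Lemma 4.1 does, however, cover the approximate scores used in practice, as the next example shows.

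### 4.4. Example: sign-and-rank autocorrelations

Let $k=1$ and $\varphi(u_0,u_1)=\varphi_f(u_0)\psi_f(u_1)$, where $\varphi_f=-(f'/f)\circ F^{-1}$ and $\psi_f=F^{-1}$ for some reference density $f$. This is the choice made in Section 4.4 of [14] for median moving average models. Here $V^2=\operatorname{Var}\varphi_f(U_1)\operatorname{Var}\psi_f(U_1)>0$. With exact scores, Proposition 4.2 gives $\mathsf d(S)=O(n^{-1/2})$ as soon as $\int|f'/f|^3f$ and $\int|z|^3f(z)\,dz$ are finite.

The approximate-score statistic (4.12) of [14] is proportional to

$$S=S_0-\mathrm E[S_0\mid N]+\gamma Y,\qquad S_0:=\sum_{t=2}^nx(R_t)y(R_{t-1}),$$

for some $\gamma$, where $x:=\varphi_f\circ u_N$ and $y:=\psi_f\circ u_N$. We claim that $\mathsf d(S)=O(n^{-1/2})$ *whenever $\varphi_f$ and $\psi_f$ are monotone and belong to $L^4$*. This covers the Wilcoxon/van der Waerden and Laplace/van der Waerden scores used in the simulations of [14].

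For a monotone $g\in L^q$, comparing sums with integrals on each half of $(0,1)$ gives

$$\operatorname*{avg}_ig(u_N(i))=\int_0^1g+O\big(n^{1/q-1}+|N/n-\tfrac12|\big).$$

Apply this to the powers of the positive and negative parts of $\varphi_f$ and $\psi_f$. The empirical fourth moments of $x$ and $y$ are then bounded, and their empirical variances satisfy

$$s_x^2s_y^2=V^2+O\big(n^{-1/2}+|N/n-\tfrac12|\big).$$

Centering $x$ and $y$ at their empirical means changes $S_0$ by a function of $N$ and by two boundary terms of bounded conditional variance.

After centering, expand the sums over distinct indices by inclusion–exclusion, noting that a factor $x$ or $y$ summed over a free index vanishes. Given $N$, each summand of $S_0$ has mean $O(n^{-1})$ and second moment $s_x^2s_y^2+O(n^{-1})$. The mixed moment of two summands is $O(n^{-1})$ if they are adjacent, and $O(n^{-2})$ otherwise. Therefore

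$$\sigma_N^2=nV^2+O\big(\sqrt n+|N-n/2|\big).$$

Since $\Delta=0$ and the third moments of the summands are bounded, the claim follows from Lemma 4.1 with $p=3$.
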